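\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\pp}{\mathbf{p}_{\J,n,p}}
\newcommand{\ee}{\mathbf{e}_{\J,n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{setting}{Setting}

\title{A short proof of the quantitative limit theorems\\ for empirical spectral projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

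\begin{document}
\maketitle

\begin{abstract}
Jirak and Wahl proved a dimension-free bound for the Kolmogorov distance between the squared Hilbert--Schmidt error of an empirical spectral projector and its limit law, assuming six moments of the Karhunen--Lo\`eve coefficients. We give a short proof of their theorem. One resolvent integral replaces the perturbation theory, and two elementary lemmas on characteristic functions replace the Hilbert space limit theorems quoted in the original proof. Only the inequalities of Rosenthal, Esseen and Bernstein are taken from the literature. The conclusion is slightly stronger: the number of eigenvalues involved enters with exponent $1$ instead of $3/2$, and no smallness condition is needed.
\end{abstract}

\section{Introduction}

Consider independent copies $X_1,\dots,X_n$ of a centered random variable $X$ with values in a separable Hilbert space $\HH$. Principal component analysis estimates a spectral projector $P_\J$ of $\Sigma=\E X\otimes X$ by the corresponding projector $\hat P_\J$ of $\hat\Sigma=n^{-1}\sum_{i=1}^nX_i\otimes X_i$. Confidence sets for $P_\J$ require the distribution of $n\|\hat P_\J-P_\J\|_2^2$. For a fixed model, this statistic converges in law to the squared norm of a Gaussian operator $L_\J Z$, see \citet{DPR}. The question is how good this approximation is when $\Sigma$ and $\J$ may depend on $n$.

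For Gaussian data, \citet{KL} obtained a normal approximation and \citet{NSU} a bootstrap approximation. \citet{JW} replaced Gaussianity by moment assumptions and measured the complexity of the problem by the relative rank. Their central result is Theorem~2 of that paper, from which both examples in their introduction are derived. It gives two bounds for the Kolmogorov distance between $n\|\hat P_\J-P_\J\|_2^2$ and $\|L_\J Z\|_2^2$. The first has order $n^{-1/5}$ and involves two eigenvalues of the covariance of $L_\J Z$. The second has order $n^{-1/2}$, up to logarithms, and involves six.

The original proof expands $\hat P_\J$ through four lemmas on eigenvalue separation and weighted eigenvector identities, building on \citet{JW23} and \citet{Wahl}. For the linear term it quotes a characteristic function estimate from \citet{Bentkus} and \citet{Ulyanov}, and the sharp Berry--Esseen theorem in Hilbert space of \citet{SUZ}. We know of no other proof. More recent results on quadratic statistics do not take the place of these inputs. The bound of \citet{NSSU} needs an $L^4$--$L^2$ norm equivalence and conditions on the spectrum, and the constants in \citet{LLSSX} depend on the underlying law.

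We prove both bounds without any of these results. The argument has three parts.
\begin{itemize}
\item \textit{A resolvent integral.} We integrate the Neumann series along the vertical line through the middle of a spectral gap. The Cauchy--Schwarz inequality then bounds all terms at once, in operator norm.
\item \textit{An interpolation lemma.} We interpolate between the linear term and its Gaussian limit. The Gaussian part, of weight $s$, damps the eigendirections of variance above $s^{-1/2}$, and a moment bound handles the others. The cost is $s^{-3/4}$, which is integrable. This gives the first bound.
\item \textit{A symmetrization lemma.} A crude decay estimate for the characteristic function, inserted into the same interpolation lemma, gives the second bound.
\end{itemize}

The reduction to the linear term and the truncation argument in Lemma~\ref{lem:conc} follow \citet{JW}; see \citet{JMSW} for related concentration inequalities. Weighted perturbation series for a single eigenvalue are due to \citet{Wahl} and, with multiplicities, to \citet{SW}. Integration along a vertical line is classical \citep[Section~VI.5]{Kato}, and the passage to the Hilbert--Schmidt norm by counting ranks is standard, see for instance \citet{Koman}. The interpolation is the usual one of Slepian and Stein, as in \citet{G91} and \citet{CCK}. Symmetrization and the splitting into blocks go back to \citet{G79}, and are common in the Hilbert space literature \citep{Yur,SUZ}. The step that we have not seen elsewhere is the splitting of the spectrum at $s^{-1/2}$.

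Section~\ref{sec:prelim} states the tools and Section~\ref{sec:main} the theorem. The other two limit theorems of \citet{JW}, their Theorems~1 and~3, follow as corollaries of the same tools. Their bootstrap theorems are not treated here. Section~\ref{sec:appl} contains two examples, and Section~\ref{sec:proofs} the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

The Schatten norms are denoted by $\|\cdot\|_q$, so that $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\cdot\|_\infty$ the operator norm. The symbol $\preceq$ is the semidefinite order. The constant in $\lesssim$ is absolute in Propositions~\ref{prop:pert} and~\ref{prop:clt} and their proofs. Elsewhere it may depend on the constants $p,C_\eta,c_\eta$ of Section~\ref{sec:ass}. Any further dependence is shown by a subscript. A bound with a vanishing denominator is read as $+\infty$. For real random variables $V,V'$ with distribution functions $F,F'$, the Kolmogorov and $1$-Wasserstein distances are
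\[
\UU(V,V')=\sup_{x\in\R}|F(x)-F'(x)|,\qquad \WW(V,V')=\int_\R|F(x)-F'(x)|\,dx.
\]

\subsection{Tools from perturbation theory}\label{sec:pert}

Let $\Sigma$ and $\hat\Sigma$ be positive compact operators on $\HH$, and let $E=\hat\Sigma-\Sigma$. Write $\Sigma=\sum_k\lambda_kP_k$ with $\lambda_1\ge\lambda_2\ge\dots>0$ and $P_k=u_k\otimes u_k$. As in \citet{JW}, we take $(u_k)$ to be an orthonormal basis of $\HH$. Define $\hat\lambda_k\geq 0$ and $\hat P_k$ from $\hat\Sigma$ in the same way.

Fix a finite interval $\J=\{j_1,\dots,j_2\}$ which is not the whole index set, and put $P_\J=\sum_{j\in\J}P_j$ and $\hat P_\J=\sum_{j\in\J}\hat P_j$. Call $m$ a \emph{cut} if $m$ and $m+1$ are indices and exactly one of them lies in $\J$. There are one or two cuts. Let $g_\J$ be the minimum of $\lambda_m-\lambda_{m+1}$ over the cuts, and assume $g_\J>0$. Define weights by
\[
d_k=\begin{cases}\lambda_k-\lambda_{j_1},&k<j_1,\\ g_\J,&k\in\J,\\ \lambda_{j_2}-\lambda_k,&k>j_2,\end{cases}\quad\text{if }j_1>1,
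\qquad
d_k=\begin{cases}\lambda_k-\lambda_{j_2+1},&k\le j_2,\\ g_\J,&k>j_2,\end{cases}\quad\text{if }j_1=1.
\]
The relative size of the perturbation and the linear term are
\[
\delta_\J=\|WEW\|_\infty\quad\text{with}\quad W=\sum_kd_k^{-1/2}P_k,
\qquad
L_\J E=\sum_{j\in\J}\sum_{k\notin\J}\frac{P_kEP_j+P_jEP_k}{\lambda_j-\lambda_k}.
\]

\begin{prop}\label{prop:pert}
We have
\begin{equation}\label{eq:op}
\|L_\J E\|_\infty\le2\delta_\J,\qquad\|\hat P_\J-P_\J\|_\infty\le4\delta_\J,\qquad\|\hat P_\J-P_\J-L_\J E\|_\infty\le24\delta_\J^2,
\end{equation}
and consequently
\begin{equation}\label{eq:hs}
\big|\|\hat P_\J-P_\J\|_2^2-\|L_\J E\|_2^2\big|\lesssim|\J|\,\delta_\J^3.
\end{equation}
\end{prop}

\subsection{Tools from probability}\label{sec:prob}

\subsubsection{Classical inequalities}

\emph{Rosenthal's inequality} \citep[Theorem~4.1]{Pinelis}. For independent centered $\xi_i$ in a separable Hilbert space and $r\ge2$,
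\begin{equation}\label{eq:ros}
\E\Big\|\sum_i\xi_i\Big\|^r\lesssim_r\Big(\sum_i\E\|\xi_i\|^2\Big)^{r/2}+\sum_i\E\|\xi_i\|^r.
\end{equation}

\emph{Esseen's smoothing inequality} \citep[Chapter~V, Theorem~1]{Petrov}. For real random variables $V,V_0$ and $h>0$,
\begin{equation}\label{eq:ess}
\UU(V,V_0)\lesssim\int_0^{1/h}\big|\E e^{\ii tV}-\E e^{\ii tV_0}\big|\frac{dt}{t}+\sup_x\P(x\le V_0\le x+h).
\end{equation}

\emph{Bernstein's inequality} (\citealp{Minsker}, in the form of \citealp[Theorem~7.7.1]{Tropp}). Let $\xi_i$ be independent centered self-adjoint Hilbert--Schmidt operators with $\|\xi_i\|_\infty\le R$. Suppose that $\sum_i\E\xi_i^2\preceq\Gamma$, where $\Gamma$ is of trace class and $v=\|\Gamma\|_\infty>0$. Then
\begin{equation}\label{eq:bern}
\P\Big(\Big\|\sum_i\xi_i\Big\|_\infty>x\Big)\le\frac{8\tr\Gamma}{v}\exp\Big(-\frac{x^2/2}{v+Rx/3}\Big),\qquad x\ge\sqrt v+R/3.
\end{equation}
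The cited statement is for matrices. It extends to operators by compressing with finite-rank projections $\Pi\uparrow I$, because $(\Pi\xi_i\Pi)^2\preceq\Pi\xi_i^2\Pi$.

\subsubsection{Gaussian approximation of squared norms}

\begin{setting}\label{set}
Let $Y_1,\dots,Y_n$ be i.i.d., centered and square-integrable in a separable Hilbert space. Put $S=\sum_iY_i$ and $\beta=n\E\|Y_1\|^3$. Let $\Psi$ be the covariance operator of $S$, with eigenvalues $\mu_1\ge\mu_2\ge\dots\geq 0$, and let
\[
A=\tr\Psi,\qquad\kappa=(\mu_1\mu_2)^{1/2},\qquad\nu=(\mu_1\cdots\mu_6)^{1/6}.
\]
Let $S_0$ be centered Gaussian with covariance $\Psi$, independent of the $Y_i$, and write
\[
\varphi(t)=\E e^{\ii t\|S\|^2},\qquad\varphi_0(t)=\E e^{\ii t\|S_0\|^2},\qquad Q(h)=\sup_x\P(x\le\|S_0\|^2\le x+h).
\]
\end{setting}

We can write $\|S_0\|^2=\sum_j\mu_jG_j^2$ with independent standard normal $G_j$. The planar set $\{y:x\le\mu_1y_1^2+\mu_2y_2^2\le x+h\}$ has area at most $\pi h/\kappa$, and the density of $(G_1,G_2)$ is at most $1/(2\pi)$. Conditioning on $G_3,G_4,\dots$ gives the first of the two well-known bounds
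\begin{equation}\label{eq:gauss}
Q(h)\le h/\kappa,\qquad\E\|S_0\|^{2r}\lesssim_rA^r\quad(r\ge1),
\end{equation}
and Minkowski's inequality gives the second.

\begin{prop}\label{prop:clt}
In Setting~\ref{set}, we have
\begin{align}
|\varphi(t)-\varphi_0(t)|&\lesssim\beta|t|^{3/2},\qquad t\in\R,\label{eq:cf}\\
\UU(\|S\|^2,\|S_0\|^2)&\lesssim\beta^{2/5}\kappa^{-3/5},\label{eq:two}\\
\UU(\|S\|^2,\|S_0\|^2)&\lesssim\frac{\beta\mu_1^{3/2}}{\nu^3}+\Big(\frac{\beta\sqrt A}{\nu\mu_6}\Big)^{11/10}.\label{eq:six}
\end{align}
\end{prop}

An estimate of the form \eqref{eq:cf} is what \citet{JW} take from \citet{Bentkus} and \citet{Ulyanov}. It is essential that its constant does not depend on $\Psi$. A plain Lindeberg argument would lose a factor $(1+|t|\mu_1)^{3/2}$. The bound \eqref{eq:six} is our substitute for the theorem of \citet{SUZ}.

\section{Quantitative limit theorems}\label{sec:main}

\subsection{Assumptions and main quantities}\label{sec:ass}

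From now on $X$ is centered with $\E\|X\|^2<\infty$, the operators $\Sigma$ and $\hat\Sigma$ are as in the introduction, and $n\ge2$. The Karhunen--Lo\`eve coefficients of $X$ are $\eta_k=\lambda_k^{-1/2}\langle X,u_k\rangle$. The two assumptions are those of \citet{JW}.

\begin{ass}\label{a1}
There are $p>2$ and $C_\eta<\infty$ with $\E|\eta_k|^{2p}\le C_\eta$ for all $k$.
\end{ass}

\begin{ass}\label{a2}
There is $c_\eta>0$ with $\E\eta_j^2\eta_k^2\ge c_\eta$ whenever $j\ne k$.
\end{ass}

Let $\xi=W(X\otimes X-\Sigma)W$. In our notation, the variance parameter, the relative rank and the exceptional probability of \citet{JW} are
\[
\sigma_\J=\|\E\xi^2\|_\infty^{1/2},\qquad\rr_\J=\sum_k\frac{\lambda_k}{d_k},\qquad\pp=n^{1-p/2}(\log n)^{p/2}\Big(\frac{\rr_\J}{\sigma_\J}\Big)^p.
\]
Let $Z$ be a centered Gaussian Hilbert--Schmidt operator with the covariance of $X\otimes X$. We use Setting~\ref{set}, in the space of Hilbert--Schmidt operators, with
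\begin{equation}\label{eq:choice}
Y_i=n^{-1/2}L_\J(X_i\otimes X_i),\qquad S=\sqrt n\,L_\J E,\qquad S_0=L_\J Z.
\end{equation}
The $Y_i$ are centered because $L_\J\Sigma=0$. In this section $\Psi,\mu_j,A,\kappa,\nu$ refer to this choice. We also put
\[
B=\sqrt2\,\|\Psi\|_2,\qquad C=2\|\Psi\|_3,\qquad\ee=\frac{(\log n)^{3/2}}{n^{1/2}}\,\sigma_\J^3\,|\J|.
\]

\begin{lemma}\label{lem:mom}
Under Assumptions~\ref{a1} and~\ref{a2}, $\E\|Y_1\|_2^q\lesssim(A/n)^{q/2}$ for $2\le q\le p$. In particular, $\beta\lesssim A^{3/2}n^{-1/2}$ if $p\ge3$.
\end{lemma}

\begin{proof}
We have $n\|Y_1\|_2^2=\sum_{j\in\J,\,k\notin\J}a_{jk}\eta_j^2\eta_k^2$ with $a_{jk}=2\lambda_j\lambda_k/(\lambda_j-\lambda_k)^2$. The mean of this sum is $A\ge c_\eta\sum a_{jk}$. Its $L^{p/2}$ norm is at most $C_\eta^{2/p}\sum a_{jk}$, by the Minkowski and Cauchy--Schwarz inequalities.
\end{proof}

\begin{lemma}\label{lem:conc}
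Under Assumptions~\ref{a1} and~\ref{a2}, $\P\big(\delta_\J>3p\,\sigma_\J\sqrt{(\log n)/n}\big)\lesssim\pp$.
\end{lemma}

\begin{proof}
We have $n\delta_\J=\|\sum_i\xi_i\|_\infty$ with independent copies $\xi_i$ of $\xi$. Since $\|\xi\|_2\le\sum_k(\lambda_k/d_k)(\eta_k^2+1)$, Minkowski's inequality gives $\E\|\xi\|_2^p\lesssim\rr_\J^p$. In particular, $\sigma_\J^2\le\tr\E\xi^2\lesssim\rr_\J^2$.

Put $b=\sigma_\J\sqrt{n/\log n}$ and $\xi_i'=\xi_i\ind\{\|\xi_i\|_\infty\le b\}$. The probability that $\xi_i'\ne\xi_i$ for some $i$ is at most $n\P(\|\xi\|_\infty>b)\lesssim\pp$. We may therefore assume $n\P(\|\xi\|_\infty>b)\le1$. For a unit vector $y$, the Cauchy--Schwarz inequality then gives
\[
\|\E\xi_i'y\|=\big\|\E\,\xi y\,\ind\{\|\xi\|_\infty>b\}\big\|\le\sigma_\J/\sqrt n.
\]
Apply \eqref{eq:bern} to $\xi_i'-\E\xi_i'$ with $R=2b$, $\Gamma=n\E\xi^2$ and $x=2p\,\sigma_\J\sqrt{n\log n}$. The exponent is $-2p^2(1+4p/3)^{-1}\log n\le-p\log n$, so the resulting probability is $\lesssim(\rr_\J/\sigma_\J)^2n^{-p}\lesssim\pp$. Outside the two exceptional events, $n\delta_\J\le x+\sigma_\J\sqrt n\le3p\,\sigma_\J\sqrt{n\log n}$.
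\end{proof}

\subsection{Main results}

Write $T=n\|\hat P_\J-P_\J\|_2^2$.

\begin{thm}\label{thm}
Let Assumptions~\ref{a1} and~\ref{a2} hold with $p\ge3$. Then
\begin{align}
\UU\big(T,\|L_\J Z\|_2^2\big)&\lesssim n^{-1/5}\Big(\frac A\kappa\Big)^{3/5}+\frac{\ee}{\kappa}+\pp,\label{eq:main1}\\
\UU\big(T,\|L_\J Z\|_2^2\big)&\lesssim\Big(n^{-1/2}\frac{A^2}{\mu_6^2}\Big)^{11/10}+n^{-1/2}\frac{A^3}{\nu^3}+\frac{\ee}{\kappa}+\pp.\label{eq:main2}
\end{align}
\end{thm}

This contains Theorem~2 of \citet{JW}. That theorem assumes in addition that $\sigma_\J^2|\J|(\log n)/n$ is small, and it has $|\J|^{3/2}$ in place of $|\J|$ in $\ee$. Moreover, in place of the first two terms of \eqref{eq:main2} it has
\[
\Big(n^{-1/2}\frac{A^3}{\mu_6^3}\frac{C^3}{B^3}\Big)^{11/10}+n^{-1/2}\frac{A^6}{\nu^6}\frac{C^3}{B^3}.
\]
These terms are at least as large as ours. Indeed, $\|\Psi\|_2^4\le\|\Psi\|_1\|\Psi\|_3^3$ gives $C^3/B^3\ge\|\Psi\|_2/A\ge\mu_1/A$, and $A\ge\mu_1\ge\nu\ge\mu_6$.

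The next two statements contain Theorems~1 and~3 of \citet{JW}. The former is stated there for $p>4$, and the latter with $(A/B)^{3/4}$ in place of $(A/B)^{1/2}$; note that $B\le\sqrt2A$.

\begin{corollary}\label{cor:W}
Let Assumptions~\ref{a1} and~\ref{a2} hold with $p\ge3$. Then, for every $s>0$,
\[
\WW\Big(\frac TA,\frac{\|L_\J Z\|_2^2}{A}\Big)\lesssim_sn^{-1/12}+\frac{\ee}{A}+\frac{n|\J|}{A}\,\pp+\Big(\frac{A}{n|\J|}\Big)^s.
\]
\end{corollary}

\begin{corollary}\label{cor:N}
Let Assumptions~\ref{a1} and~\ref{a2} hold, let $q=\min(p,3)$, and let $G$ be standard normal. Then
\[
\UU\Big(\frac{T-A}{B},G\Big)\lesssim n^{1/4-q/8}\Big(\frac AB\Big)^{1/2}+\Big(\frac CB\Big)^3+\frac{\ee}{B}+\pp.
\]
\end{corollary}

\section{Applications: Specific models}\label{sec:appl}

Let $\J=\{1,\dots,J\}$ with $J\ge2$, and let the $\eta_k$ be independent and satisfy Assumption~\ref{a1} with $p=3$. We insert into \eqref{eq:main2} the orders of magnitude computed in \citet[Section~5.1]{JW}. Constants may depend on the decay parameter $\mathfrak a$.

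\emph{Exponential decay.} If $\lambda_k=e^{-\mathfrak ak}$ with $\mathfrak a>0$, then $\rr_\J\asymp\sigma_\J^2\asymp J$ and $A\asymp\mu_1\asymp\mu_6\asymp1$. Hence
\[
\UU\big(T,\|L_\J Z\|_2^2\big)\lesssim n^{-1/2}J^{5/2}(\log n)^{3/2}.
\]

\emph{Polynomial decay.} If $\lambda_k=k^{-\mathfrak a}$ with $\mathfrak a>1$, then $\rr_\J\asymp J\log J$, $\sigma_\J^2\asymp A\asymp J^2\log J$ and $\mu_1\asymp\mu_6\asymp J^2$. Hence
\[
\UU\big(T,\|L_\J Z\|_2^2\big)\lesssim n^{-1/2}J^{2}(\log J\log n)^{3/2}.
\]
Both bounds are smaller than the earlier ones by a factor $J^{1/2}$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:pert}}

\begin{proof}[Proof of Proposition~\ref{prop:pert}]
We complexify $\HH$, write $\delta=\delta_\J$, and use the subscript $\le m$ for the index set $\{1,\dots,m\}$. Fix a cut $m$, and put $a=(\lambda_m+\lambda_{m+1})/2$ and $H=\Sigma-aI$. The eigenvalues of $H$ are $h_k=\lambda_k-a$. By the definition of the weights,
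\[
d_k\le\max(|\lambda_k-\lambda_m|,|\lambda_k-\lambda_{m+1}|)\le2|h_k|\qquad\text{for all }k.
\]
Therefore $E=|H|^{1/2}K|H|^{1/2}$ with $\|K\|_\infty\le2\delta$.

For $s\in\R$ and $l\ge1$, let
\[
R_s=(H-\ii s)^{-1},\qquad N_s=|H|^{1/2}R_s,\qquad I_l=\frac{(-1)^l}{2\pi}\int_\R R_s(ER_s)^l\,ds.
\]
The integrand equals $N_sK(|H|R_sK)^{l-1}N_s$, and $\||H|R_s\|_\infty\le1$. Since $\int_\R|h|(h^2+s^2)^{-1}ds=\pi$ for $h\neq0$, we have $\int\|N_sx\|^2ds=\int\|N_s^*x\|^2ds=\pi\|x\|^2$. For unit vectors $x,y$, the Cauchy--Schwarz inequality thus gives
\begin{equation}\label{eq:terms}
|\langle I_lx,y\rangle|\le\frac{(2\delta)^l}{2\pi}\int_\R\|N_sx\|\,\|N_s^*y\|\,ds\le\frac{(2\delta)^l}{2}.
\end{equation}
By residues, $-(2\pi)^{-1}\int_\R(h_j-\ii s)^{-1}(h_k-\ii s)^{-1}ds$ equals $|h_j-h_k|^{-1}$ if $h_jh_k<0$, and vanishes otherwise. Hence $I_1=L_{\le m}E$, and $\|L_{\le m}E\|_\infty\le\delta$.

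Suppose that $\delta\le1/4$, so that $\pm E\preceq|H|/2$. Then the quadratic form of $H+E$ is at least $g_\J/4$ on unit vectors in the range of $P_{\le m}$, and at most $-g_\J/4$ on unit vectors orthogonal to it. By the min-max principle, $\hat\lambda_m>a>\hat\lambda_{m+1}$. Using $\operatorname{sgn}h=\lim_{r\to\infty}\pi^{-1}\int_{-r}^r(h-\ii s)^{-1}ds$, we obtain
\[
\hat P_{\le m}-P_{\le m}=\frac{\operatorname{sgn}(H+E)-\operatorname{sgn}H}{2}=\frac1{2\pi}\int_\R\big((H+E-\ii s)^{-1}-R_s\big)\,ds=\sum_{l\ge1}I_l.
\]
The last step is the Neumann series, and the estimate in \eqref{eq:terms} justifies termwise integration. It follows that $\|\hat P_{\le m}-P_{\le m}-L_{\le m}E\|_\infty\le4\delta^2$.

We now pass to $\J$. In the basis $(u_k)$, the operator $L_\J E$ has entries $E_{jk}(\ind_\J(j)-\ind_\J(k))/(\lambda_j-\lambda_k)$, read as $0$ if $\lambda_j=\lambda_k$. So both $L_\J E$ and $\hat P_\J-P_\J$ are the difference of the corresponding operators for $\{1,\dots,j_2\}$ and $\{1,\dots,j_1-1\}$. If $j_2$ or $j_1-1$ is not a cut, then it equals $\dim\HH$ or $0$, and its contribution vanishes. This proves the first bound in \eqref{eq:op}, and the other two when $\delta\le1/4$. When $\delta>1/4$, they follow from $\|\hat P_\J-P_\J\|_\infty\le1$ and $1+2\delta\le24\delta^2$.

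Finally, $\Delta=\hat P_\J-P_\J$ and $L_\J E$ both have rank at most $2|\J|$. Hence
\[
\big|\|\Delta\|_2^2-\|L_\J E\|_2^2\big|=\big|\tr\big((\Delta-L_\J E)(\Delta+L_\J E)\big)\big|\le4|\J|\cdot24\delta^2\cdot6\delta.\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sec:prob}}

We may assume $\beta<\infty$. We work in the closure of the range of $\Psi$, which contains the $Y_i$ and $S_0$ almost surely, and take coordinates in an eigenbasis of $\Psi$. Let
\[
\theta(t)=\sup_x\big|\E\exp\big(\ii t\|x+Y_1+\dots+Y_{\lfloor(n-1)/4\rfloor}\|^2\big)\big|.
\]
By conditioning, adding more summands does not increase this supremum. In particular, $|\varphi|\le\theta$. The function $\theta$ is needed only for \eqref{eq:six}.

\begin{lemma}\label{lem:interp}
If $t>0$ and $\beta t^{3/2}\le1$, then
\[
|\varphi(t)-\varphi_0(t)|\lesssim\beta t^{3/2}\int_0^1\min\Big\{s^{-3/4}|\varphi_0(st)|,\ (1+t\mu_1)^{3/2}\,\theta\big((1-s)t\big)\Big\}\,ds.
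\]
\end{lemma}

\begin{proof}
Replacing $Y_i$ by $\sqrt t\,Y_i$, we may assume that $t=1$ and $\beta\le1$. Let $f(x)=e^{\ii\|x\|^2}$ and $\psi(s)=\E f(\sqrt{1-s}\,S+\sqrt s\,S_0)$. We have to bound $\psi(1)-\psi(0)$. Fix $s\in(0,1)$, and put
\[
c=\sqrt{1-s},\qquad Y=Y_1,\qquad F(x)=\E f\big(x+c(S-Y)+\sqrt s\,S_0\big).
\]
The derivatives of $f$ satisfy $\|D^kf(x)\|\lesssim(1+\|x\|)^k$ for $k\le3$, so we may differentiate under the expectation.

\emph{Step 1: Taylor expansion.} Suppose that the directional derivatives of $F$ satisfy
\begin{equation}\label{eq:M}
|\partial_y^kF(x)|\lesssim M(1+\|x\|)^k\qquad\text{for }k=1,2,3,\text{ all $x$ and all unit vectors }y.
\end{equation}
We claim that $|\psi'(s)|\lesssim M\beta$. By polarization, \eqref{eq:M} also holds for $\|D^kF(x)\|$. Using Taylor's formula for $\|x\|\le1$ and the triangle inequality for $\|x\|>1$, we get
\begin{align*}
\|D^2F(x)-D^2F(0)\|&\lesssim M(\|x\|+\|x\|^2),\\
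\|DF(x)-DF(0)-D^2F(0)[x,\cdot\,]\|&\lesssim M\|x\|^2.
\end{align*}
Let $Y'$ be an independent copy of $Y$. Gaussian integration by parts and $\Psi=n\E Y'\otimes Y'$ give
\[
\psi'(s)=\frac n2\,\E\Big(D^2F(cY)[Y',Y']-c^{-1}DF(cY)[Y]\Big).
\]
Subtract $D^2F(0)[Y',Y']$ from the first term and $c^{-1}DF(0)[Y]+D^2F(0)[Y,Y]$ from the second. The two subtracted quantities have the same expectation, so
\[
|\psi'(s)|\lesssim nM\,\E\big((\|Y\|+\|Y\|^2)\|Y'\|^2+\|Y\|^3\big)\lesssim M\beta.
\]
Here we used H\"older's inequality and $\E\|Y\|^3\le1$. It remains to verify \eqref{eq:M} with $M$ equal to either entry of the minimum.

\emph{Step 2: The Gaussian part.} Put $r_j=(1-2\ii s\mu_j)^{-1}$, so that $|r_j|\le1$ and $\operatorname{Im}r_j=2s\mu_j|r_j|^2$. Computing the Gaussian integral in each coordinate gives
\[
f_s(z):=\E f(z+\sqrt s\,S_0)=\varphi_0(s)\exp\Big(\ii\sum_jr_jz_j^2\Big).
\]
With $b^2=s\sum_j\mu_j|r_jz_j|^2$, it follows that
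\[
|\partial_y^kf_s(z)|\lesssim|\varphi_0(s)|\,e^{-2b^2}\Big(1+\Big|\sum_jr_jz_jy_j\Big|\Big)^k.
\]
Split the last sum at $\mu_j=s^{-1/2}$. By the Cauchy--Schwarz inequality, the part with $\mu_j>s^{-1/2}$ has modulus at most $s^{-1/4}b$. Denote the other part by $\ell(z)$. Since $b^ke^{-2b^2}$ is bounded,
\[
|\partial_y^kf_s(z)|\lesssim|\varphi_0(s)|\,\big(s^{-1/4}+|\ell(z)|\big)^k.
\]
The map $\ell$ is linear with $|\ell(z)|\le\|z\|$, and
\[
\E|\ell(S-Y)|^2\le\sum_{j:\,\mu_j\le s^{-1/2}}\mu_jy_j^2\le s^{-1/2}.
\]
By \eqref{eq:ros}, $\E|\ell(S-Y)|^3\lesssim s^{-3/4}+\beta\lesssim s^{-3/4}$. Inserting $z=x+c(S-Y)$ and taking expectations, we obtain \eqref{eq:M} with $M=s^{-3/4}|\varphi_0(s)|$.

\emph{Step 3: The non-Gaussian part.} Split $S-Y=V_1+\dots+V_4$ into four blocks, each with at least $\lfloor(n-1)/4\rfloor$ summands, and let $z=x+c(S-Y)+\sqrt s\,S_0$. Then $\partial_y^kf(z)$ is $f(z)$ times a fixed polynomial of degree $k\le3$ in
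\[
\langle z,y\rangle=\langle x+\sqrt s\,S_0,y\rangle+c\langle V_1,y\rangle+\dots+c\langle V_4,y\rangle.
\]
Expand it into monomials in these five terms. Each monomial omits some block $V_l$. Integrating $f(z)$ over that block first gives a factor of modulus at most $\theta(c^2)$. By \eqref{eq:ros}, each of the five terms has $L^3$ norm $\lesssim(1+\mu_1)^{1/2}(1+\|x\|)$. H\"older's inequality now gives \eqref{eq:M} with $M=(1+\mu_1)^{3/2}\theta(1-s)$.
\end{proof}

\begin{lemma}\label{lem:decay}
Suppose that $\nu=1$ and $\eps:=8\beta\sqrt A/\mu_6\le1$. Then
\[
\theta(t)\lesssim t^{-3}+\eps^{6/5}\qquad\text{for }0<t\le\eps^{-6/5}.
\]
\end{lemma}

\begin{proof}
We have $A\ge6$, $\mu_6\le1$ and, by Jensen's inequality, $\beta\ge A^{3/2}n^{-1/2}$. Hence $\eps^2n\ge288^2$. Put
\[
\alpha=\min(1,\eps^{-2/5}/t),\qquad m=\lfloor\alpha n/13\rfloor,\qquad\tau=8\beta/\mu_6=\eps/\sqrt A.
\]
Then $\alpha\ge\eps^2\ge\tau^2$, so $m\asymp\alpha n$. Also $3m\le\lfloor(n-1)/4\rfloor$.

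For a random vector $U$, let $\chi_U(v)=\E e^{\ii\langle U,v\rangle}$. For two random vectors, let $[U,V]=\E\chi_U(2tV)$. This quantity depends only on the two laws, and $[U,V]=[V,U]$ by Fubini's theorem.

Let $U$ be the sum of $2m$ of the $Y_i$, and $V$ the sum of $m$ others. Let $\tilde V=V-V'$, where $V'$ is an independent copy of $V$. For every $x$, the Cauchy--Schwarz inequality gives
\[
\big|\E e^{\ii t\|x+U+V\|^2}\big|^2\le\E e^{\ii t(\|x+U+V\|^2-\|x+U+V'\|^2)}\le\E|\chi_U(2t\tilde V)|,
\]
because $U$ enters the middle exponent only through $2\ii t\langle U,\tilde V\rangle$. Since $|\chi_U|=|\chi_{Y_1}|^{2m}=\chi_{\tilde V}$, we conclude that $\theta(t)^2\le[\tilde V,\tilde V]$.

Next, let $\tilde Y=Y_1-Y_2$ and $\zeta=\tilde Y\ind\{\|\tilde Y\|\le\tau\}$. Let $N$ be a sum of $m$ independent copies of $\zeta$, let $\Gamma$ be its covariance operator, and let $N_0$ be centered Gaussian with covariance $2\Gamma/3$. We have $0\le|\chi_{Y_1}(v)|^2=\E\cos\langle\tilde Y,v\rangle\le\E\cos\langle\zeta,v\rangle$, and $\cos u\le1-u^2/3$ for $|u|\le1$. Treating $\tau\|v\|\le1$ and $\tau\|v\|>1$ separately, we get
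\[
\chi_{\tilde V}(v)\le\chi_N(v)\le\chi_{N_0}(v)+(\tau\|v\|)^{12}\qquad\text{for all }v.
\]
Applying each of these inequalities once in each argument yields
\begin{equation}\label{eq:chain}
\theta(t)^2\le[N,N]\le[N_0,N_0]+(2t\tau)^{12}\big(\E\|N\|^{12}+\E\|N_0\|^{12}\big).
\end{equation}

By the choice of $\tau$,
\[
\|(2m/n)\Psi-\Gamma\|_\infty\le m\E\|\tilde Y\|^3/\tau\le(m/n)\mu_6.
\]
By Weyl's inequality, the eigenvalues of $\Gamma$ satisfy $\gamma_j\ge(m/n)\mu_j$ for $j\le6$. Hence
\[
[N_0,N_0]=\prod_j\big(1+(4t\gamma_j/3)^2\big)^{-1/2}\lesssim(\alpha t)^{-6}\le t^{-6}+\eps^{12/5}.
\]
Moreover, $\tr\Gamma\le\alpha A$ and $\tau^2\le\alpha A$. So \eqref{eq:ros} and \eqref{eq:gauss} bound both moments in \eqref{eq:chain} by a multiple of $(\alpha A)^6$. The last term of \eqref{eq:chain} is therefore $\lesssim(\eps^2\cdot t\cdot\alpha t)^6\le(\eps^{2-6/5-2/5})^6=\eps^{12/5}$.
\end{proof}

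\begin{proof}[Proof of Proposition~\ref{prop:clt}]
The bound \eqref{eq:cf} is trivial if $\beta|t|^{3/2}>1$. Otherwise it follows from Lemma~\ref{lem:interp}, since $\int_0^1s^{-3/4}ds=4$. By \eqref{eq:ess} and \eqref{eq:gauss}, the Kolmogorov distance is then $\lesssim\beta h^{-3/2}+h/\kappa$. The choice $h=(\beta\kappa)^{2/5}$ gives \eqref{eq:two}.

Both sides of \eqref{eq:six} are invariant under scaling, so let $\nu=1$. Then $\mu_1\ge\kappa\ge1$, and
\[
|\varphi_0(t)|=\prod_j(1+4t^2\mu_j^2)^{-1/4}\le t^{-3}.
\]
With $\eps$ as in Lemma~\ref{lem:decay}, we may assume $\eps\le1$. Note that $\beta\le\eps$. We distinguish three ranges of $t$.
\begin{itemize}
\item For $0<t\le1$, we use \eqref{eq:cf}.
\item For $1\le t\le\eps^{-2/5}$, we have $\beta t^{3/2}\le1$, and Lemma~\ref{lem:decay} gives $\theta((1-s)t)\lesssim t^{-3}$ for $s\le1/2$. In Lemma~\ref{lem:interp}, use the second entry of the minimum for $s\le s_0=t^{-2/5}/2$ and the first for $s>s_0$. This gives
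\[
|\varphi(t)-\varphi_0(t)|\lesssim\beta\big(\mu_1^{3/2}s_0+t^{-3/2}s_0^{-11/4}\big)\lesssim\beta\mu_1^{3/2}t^{-2/5}.
\]
\item For $\eps^{-2/5}\le t\le\eps^{-6/5}$, Lemma~\ref{lem:decay} gives $|\varphi(t)|+|\varphi_0(t)|\le\theta(t)+t^{-3}\lesssim\eps^{6/5}$.
\end{itemize}
Now \eqref{eq:ess} with $h=\eps^{6/5}$, together with \eqref{eq:gauss}, yields
\[
\UU(\|S\|^2,\|S_0\|^2)\lesssim\beta\mu_1^{3/2}+\eps^{6/5}\big(1+\log(1/\eps)\big)\lesssim\beta\mu_1^{3/2}+\eps^{11/10}.\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

With the choice \eqref{eq:choice}, write $V=\|S\|_2^2$ and $V_0=\|L_\J Z\|_2^2$. By \eqref{eq:hs} and Lemma~\ref{lem:conc}, there is a number $u\asymp\ee$ such that
\begin{equation}\label{eq:close}
\P(|T-V|>u)\lesssim\pp.
\end{equation}
Comparing the event $\{T\le x\}$ with $\{V\le x\pm u\}$, we obtain
\begin{equation}\label{eq:red}
\UU(T,V_0)\lesssim\UU(V,V_0)+Q(u)+\pp.
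\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
In \eqref{eq:red}, use $Q(u)\le u/\kappa$, and bound $\UU(V,V_0)$ by \eqref{eq:two} or by \eqref{eq:six}. Then insert $\beta\lesssim A^{3/2}n^{-1/2}$ from Lemma~\ref{lem:mom}, together with $\mu_1\le A$ and $\nu\ge\mu_6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W}]
We have $0\le T/A\le M:=2n|\J|/A$. Compare $T/A$ successively with $\min(V/A,M)$, $\min(V_0/A,M)$ and $V_0/A$. By \eqref{eq:close} and \eqref{eq:gauss},
\[
\WW(T/A,V_0/A)\lesssim_s u/A+M\pp+\WW(V/A,V_0/A)+M^{-s}.
\]
Let $F$ and $F_0$ be the distribution functions of $V/A$ and $V_0/A$. Plancherel's theorem, \eqref{eq:cf} and Lemma~\ref{lem:mom} give
\[
\int_\R|F-F_0|^2\,dx\lesssim\int_0^\infty\min(t^3/n,1)\,\frac{dt}{t^2}\lesssim n^{-1/3}.
\]
Both variables are nonnegative and have bounded moments of order $3/2$, by \eqref{eq:ros} and \eqref{eq:gauss}. Using the Cauchy--Schwarz inequality on $[0,a]$ and Markov's inequality on $[a,\infty)$, we get $\int|F-F_0|\,dx\lesssim a^{1/2}n^{-1/6}+a^{-1/2}$. Take $a=n^{1/6}$.
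\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:N}]
For independent centered real summands of total variance one, the classical Berry--Esseen theorem bounds the Kolmogorov distance to $G$ by a multiple of the sum of their third absolute moments \citep[Chapter~V]{Petrov}. Applied to the partial sums of $V_0-A=\sum_j\mu_j(G_j^2-1)$, it gives $\UU((V_0-A)/B,G)\lesssim(C/B)^3$. Hence $Q(h)\lesssim h/B+(C/B)^3$.

By \eqref{eq:red}, it remains to bound $\UU(V,V_0)$, and for this we rescale the $Y_i$ so that $A=1$. Put $\Lambda=n^{1-q/2}\le1$. By Lemma~\ref{lem:mom}, $n\E\|Y_1\|_2^q\lesssim\Lambda$. Let $S'$ be the centered sum of the variables $Y_i\ind\{\|Y_i\|_2\le1\}$, and let $(S_0,S_0')$ be jointly Gaussian and centered with the covariance of $(S,S')$. Then
\[
\E\|S-S'\|_2^2=\E\|S_0-S_0'\|_2^2\lesssim\Lambda.
\]
So passing to $S'$ and $S_0'$ changes the squared norms by $O(\sqrt\Lambda)$ in $L^1$. The third moments of the summands of $S'$ add up to $O(\Lambda)$. Applying \eqref{eq:cf} to $S'$, we get for $t>0$
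\[
|\varphi(t)-\varphi_0(t)|\lesssim\min\big(1,\sqrt\Lambda\,t+\Lambda t^{3/2}\big)\lesssim\sqrt\Lambda\,t.
\]
Now \eqref{eq:ess} with $h=\Lambda^{1/4}B^{1/2}$ gives $\UU(V,V_0)\lesssim\Lambda^{1/4}B^{-1/2}+(C/B)^3$, as required.
\end{proof}

\end{document}
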